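\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\col}{\operatorname{col}}

\begin{document}
\title{Decomposing edge-colored graphs into $k$ parts\\ below color degree $3k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $2^k$-feasible partition of an edge-colored graph divides its vertices into $k$ parts, each inducing a subgraph of minimum color degree at least $2$. A theorem of Fujita, Li and Wang, combined with recent work on the Bermond--Thomassen conjecture, gives such a partition when the minimum color degree is at least $3k+O(1)$. We prove that $(5/2+o(1))k$ suffices, under the necessary condition that there are at least $3k$ vertices. With no condition on the order, we show that the exact threshold is $3k-1$ for all sufficiently large $k$. We also show that color degree $3b-5$ does not force a partition into two parts of minimum color degree at least $b$, whereas $2b+1$ had been conjectured to suffice.
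\end{abstract}

\section{Introduction}

How large must the degrees of a graph be before it can be cut into pieces that still have large degrees? For ordinary graphs the answer is due to Stiebitz \cite{Stiebitz}: minimum degree $a+b+1$ guarantees two parts of minimum degrees at least $a$ and $b$. If the pieces only need minimum degree $2$, one can do better than iterating this result. By the theorem of Corr\'adi and Hajnal \cite{CH}, a graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$ disjoint cycles.

Digraphs are much less well understood. It is open whether large minimum out-degree forces two parts of minimum out-degree at least $2$; see \cite{Alon06,CPS,Split}. For parts of minimum out-degree at least $1$, the relevant quantity is the least integer $f(k)$ such that minimum out-degree $f(k)$ forces $k$ disjoint directed cycles. Thomassen \cite{Thomassen} proved that it exists, and the Bermond--Thomassen conjecture \cite{BT} asserts that $f(k)=2k-1$. This is known for $k\le3$ \cite{Thomassen,LPS}, and for $k\ge10^{9000}$ by a recent result of Ai and Yi \cite{AY}. For all $k$, Alon \cite{Alon96} proved $f(k)\le64k$ and Buci\'c \cite{Bucic} proved $f(k)\le18k$. We shall need only the following estimate.

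\begin{theorem}[Bang-Jensen, Wang and Wang \cite{BWW}]\label{bww}
$f(k)\le 2k+O(k^{3/4}\sqrt{\ln k})$.
\end{theorem}

This paper concerns edge-colored graphs, which include both settings. Our graphs are finite and simple. We write $|G|$ for the order of $G$, $N[v]$ for the closed neighborhood of a vertex $v$, and $\col(e)$ for the color of an edge $e$. The \emph{color degree} $d^c_G(v)$ counts the different colors on the edges at $v$, and $\delta^c(G)$ is its minimum over all vertices. A cycle is \emph{properly colored} (\emph{PC}) if consecutive edges have different colors, and a PC triangle is called \emph{rainbow}. A partition of $V(G)$ into non-empty sets $A,B$ is \emph{$(a,b)$-feasible} if $\delta^c(G[A])\ge a$ and $\delta^c(G[B])\ge b$. Fujita, Li and Wang proposed the following analogue of Stiebitz's theorem.

\begin{conjecture}[\cite{FLW}]\label{conj}
For $a\ge b\ge2$, minimum color degree at least $a+b+1$ forces an $(a,b)$-feasible partition.
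\end{conjecture}

They obtained the case $a=b=2$ from a theorem about many parts. Call a non-empty set $A\subseteq V(G)$ \emph{$2$-colored} if $\delta^c(G[A])\ge2$. A partition of $V(G)$ into $k$ such sets is \emph{$2^k$-feasible}. With its recursion unfolded, their main theorem reads as follows.

\begin{theorem}[Fujita, Li and Wang \cite{FLW}]\label{flw}
Put $g(k)=\max_{1\le j\le k}\{f(j)+1+3(k-j)\}$. Every edge-colored graph $G$ with $\delta^c(G)\ge g(k)$ has a $2^k$-feasible partition.
\end{theorem}

By Theorem~\ref{bww} we have $g(k)=3k+O(1)$. The additive constant depends on the unknown values of $f(j)$ for small $j$, however large $k$ is. Our first result gives the exact threshold for large $k$.

\begin{theorem}\label{sharp}
For all sufficiently large $k$, every edge-colored graph $G$ with $\delta^c(G)\ge3k-1$ has a $2^k$-feasible partition.
\end{theorem}

Each part needs three vertices, so $K_{3k-1}$ with all edges colored differently shows that the bound is best possible. This example fails only for lack of vertices. Once that obstruction is excluded, the coefficient $3$ itself can be lowered, as in the Corr\'adi--Hajnal theorem.

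\begin{theorem}\label{asym}
For every $\varepsilon>0$ and all sufficiently large $k$, every edge-colored graph $G$ with $|G|\ge3k$ and $\delta^c(G)\ge(5/2+\varepsilon)k$ has a $2^k$-feasible partition.
\end{theorem}

When $|G|=3k$ all parts are rainbow triangles. That case is a theorem of Lo and Williams \cite{LW}, who also showed that $5/2$ cannot be replaced there by a constant below $15/7$. We use their theorem only for Theorem~\ref{asym}, and only when $|G|=3k+o(k)$. All larger orders are covered by our main result.

\begin{theorem}\label{main}
There is a constant $C$ such that, for every $k\ge2$, every edge-colored graph $G$ with
\[
|G|\ge 3k+C\sqrt{k\ln k}\qquad\text{and}\qquad \delta^c(G)\ge \tfrac52k+C\sqrt{k\ln k}
\]
has a $2^k$-feasible partition.
\end{theorem}

The coefficient $3$ in Theorem~\ref{flw} arises because deleting a rainbow triangle may cost each remaining vertex three colors. We delete only two vertices of the triangle and postpone the choice of the third. Hall's theorem keeps the postponed choices compatible, and in the end a triangle costs at most $5/2$ colors on average. To control all color degrees at once we use a potential function, as is done for digraphs in \cite{BWW,AY}. This requires a bound on the order. Let $\nu(G)$ be the largest number of disjoint $2$-colored sets in $G$.

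\begin{theorem}\label{order}
Let $d\ge\max\{k,3\}$, and let $G$ be an edge-colored graph with $\delta^c(G)\ge d$ and $\nu(G)<k$. Then there is an edge-colored graph $G'$ with $\delta^c(G')\ge d$, $\nu(G')<k$ and
$\min\{|G|,13d^6-1\}\le|G'|\le13d^6$.
\end{theorem}

We then return to Conjecture~\ref{conj}. Known digraphs already refute it for some pairs $(a,b)$. The construction in \cite{Split} does so whenever $a\ge b+4$, and Steiner's tournaments \cite{Steiner} do so for infinitely many $a=b$, by an additive term of lower order. We show that for $a=b$ even the leading coefficient is wrong.

\begin{theorem}\label{lower}
For every $b\ge3$ there is an edge-colored graph $G$ with $\delta^c(G)\ge3b-5$ and no $(b,b)$-feasible partition. Conjecture~\ref{conj} is false for $a=b\ge6$, and for every pair $a\ge b\ge2$ with $a\ge12$.
\end{theorem}

We have not proved Theorem~\ref{sharp} for every $k$. That statement is equivalent to the bound $f(k)\le3k-2$ for all $k$, which is open (see Proposition~\ref{equiv}). Nor do we know the best coefficient in Theorem~\ref{asym}.

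Theorem~\ref{order} is proved in Section~\ref{s:order} and Theorem~\ref{main} in Section~\ref{s:main}. Section~\ref{s:cor} deduces Theorems~\ref{sharp} and~\ref{asym}. Section~\ref{s:di} contains the proof of Theorem~\ref{lower} and the connection with $f(k)$.

\section{Proof of Theorem~\ref{order}}\label{s:order}

The reductions in this section are adapted from the proof of Theorem~\ref{flw} in \cite{FLW}. The idea of bounding the order through cycles in in-neighborhoods comes from Thomassen \cite{Thomassen} and Alon \cite{Alon96}.

For an edge-colored graph $H$, write $u\to v$ if $uv$ is an edge and no other edge at $u$ has its color. These arcs form a digraph $D(H)$, to which in-neighbors and out-neighbors refer. Deleting a vertex lowers the color degree of precisely its in-neighbors. A directed cycle of length at least $3$ in $D(H)$ is a PC cycle of $H$. Since a color at $u$ either gives an out-neighbor or appears on at least two edges at $u$,
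\begin{equation}\label{outdeg}
2d^c_H(u)-(|H|-1)\le d^+(u)\le d^c_H(u).
\end{equation}

We call $H$ \emph{star-colored} if every color class is a star. A class with one edge is a \emph{single edge}, and any other class is a \emph{big star}. In a star-colored graph the single edges are exactly the $2$-cycles of $D(H)$. Every other edge gives one arc, from a leaf of a big star to its center.

\begin{lemma}\label{normal}
Let $H$ be an edge-colored graph, and let $\rho(v)$ be an integer with $1\le\rho(v)\le d^c_H(v)$ for each $v$. There is a star-colored graph $H'$ on $V(H)$ with $d^c_{H'}=\rho$ such that every $2$-colored set of $H'$ is $2$-colored in $H$.
\end{lemma}

\begin{proof}
While the color of some edge is repeated at both of its ends, delete that edge. Afterwards every component of every color class is a star, and we give each component its own color. No color degree has changed so far.

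Suppose that $d^c(v)>\rho(v)$. If $v$ is a leaf of a big star, delete its edge in that star. Otherwise every class meeting $v$ has all its edges at $v$, and we merge two of these classes. Either operation keeps the graph star-colored, lowers $d^c(v)$ by one and preserves the other color degrees. Repeat until $d^c=\rho$. None of our operations creates a $2$-colored set.
\end{proof}

\begin{lemma}\label{contract}
Let $H$ be star-colored, let $u\to v$, and suppose that no in-neighbor of $u$ is adjacent to $v$. If $uv$ is single, suppose also that $u$ has a neighbor outside $N[v]$. Then there is an edge-colored graph $H'$ on $V(H)\setminus\{u\}$ with $\nu(H')\le\nu(H)$ and $d^c_{H'}(x)\ge d^c_H(x)$ for all $x\neq u$.
\end{lemma}

\begin{proof}
We obtain $H'$ from $H-u$ by adding edges at $v$. Among disjoint $2$-colored sets of $H'$, at most one spans a new edge. So for $\nu(H')\le\nu(H)$ it suffices to find, for each $2$-colored set $A$ spanning a new edge, a $2$-colored set of $H$ inside $A\cup\{u\}$.

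First let $uv$ belong to a big star. Join each in-neighbor $w$ of $u$ to $v$ in color $\col(uv)$. This color is new at $w$, so no color degree drops. The set $A\cup\{u\}$ is $2$-colored in $H$. Indeed, $u$ sees the different colors $\col(uv)$ and $\col(uw)$ for some in-neighbor $w\in A$, and $v$ still sees $\col(uv)$. Each in-neighbor $w\in A$ sees, in place of $\col(uv)$, the color $\col(wu)$, which occurs only once at $w$.

Now let $uv$ be single. Join each neighbor $w\notin N[v]$ of $u$ to $v$ in color $\col(uw)$. These vertices keep their colors. So do the common neighbors of $u$ and $v$, since they are not in-neighbors of $u$. The vertex $v$ loses $\col(uv)$ and gains at least one color, because the star containing $uw$ does not contain $v$. If $v$ has an old edge in $H'[A]$, then $A\cup\{u\}$ is $2$-colored in $H$. Otherwise $(A\setminus\{v\})\cup\{u\}$ is.
\end{proof}

A star-colored graph is \emph{reduced} if Lemma~\ref{contract} applies to none of its arcs. The ends $x,y$ of a single edge are \emph{twins} if $N[x]=N[y]$ and each is the only in-neighbor of the other. Different pairs of twins are disjoint, and all edges at a twin have different colors. By definition, a reduced graph has the following two properties.
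\begin{itemize}
\item[(R1)] Every leaf $u$ of a big star with center $v$ has an in-neighbor $w$ adjacent to $v$. Either $w$ is a leaf of the same star, or $wuv$ is a rainbow triangle.
\item[(R2)] If $xy$ is single, then either $x,y$ are twins, or there is a rainbow triangle $wxy$ with $w\to x$ or $w\to y$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{order}]
Let $H$ satisfy $\delta^c(H)\ge d$, $\nu(H)<k$ and $|H|>13d^6$. It suffices to find a graph with the first two properties and one or two vertices fewer, since we can then iterate. Suppose there is none.

By Lemma~\ref{normal} we may assume that $H$ is star-colored and that all color degrees equal $d$. By Lemma~\ref{contract}, $H$ is reduced. Every vertex has an in-neighbor, for otherwise we could delete it. Likewise, every pair of twins is the leaf set of some big star, for otherwise deleting both would lower no color degree.

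Call a $2$-colored set \emph{small} if it has at most $2d$ vertices. Let $X$ be the union of a maximal family of disjoint small sets, and let $B$ consist of the vertices reachable from $X$ in at most two steps in $D(H)$. Then $|X|\le2d^2$ and $|B|\le 2d^2(1+d+d^2)\le3d^4$.

Fix $v\notin B$. Every small set meets $X$, so no small set consists of vertices that reach $v$ in at most two steps. This has four consequences.
\begin{itemize}
\item[(a)] If $T$ is the leaf set of a big star centered at $v$, then every vertex of $T$ has an in-neighbor in $T$. This follows from (R1).
\item[(b)] If each end of a single edge is $v$ or an in-neighbor of $v$, then the ends are twins. This follows from (R2).
\item[(c)] At most one big star is centered at $v$. Otherwise (a) gives an edge inside each of two leaf sets, and these two edges together with $v$ give a small set.
\item[(d)] No big star centered at $v$ has a pair of twins $\{x,y\}$ as its leaf set. Otherwise $v$ is not a twin, so by (b) and (c) its only in-neighbors are $x$ and $y$, and it is a leaf of $d-1$ big stars. By (R1) and $N[x]=N[y]$, the centers of these stars are all adjacent to $x$. Counting $y$ and $v$ as well, we get $d^c(x)\ge d+1$, which is false.
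\end{itemize}

Let $P$ be the set of all twins. By (d), each pair of twins is the leaf set of a star centered in $B$, so $|P|\le2d|B|$. The set $P^+$ of their out-neighbors contains $P$ and has size at most $2d^2|B|$.

Let $v\notin B\cup P^+$. By (b), $v$ lies on no single edge. As $v$ has an in-neighbor, it is the center of a big star, whose leaf set $T$ contains no twin. By (a) and (b), $T$ contains a directed cycle of length at least $3$. Its vertex set is not small, so $v$ has in-degree greater than $2d$. The average in-degree is at most $d$, so at least half of the vertices lie in $B\cup P^+$. Hence $|H|\le6d^4(1+2d^2)\le13d^6$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

As observed in \cite{FLW}, it is enough to find disjoint $2$-colored sets.

\begin{proposition}\label{extend}
If $\delta^c(G)\ge k+1$ and $\nu(G)\ge k$, then $G$ has a $2^k$-feasible partition.
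\end{proposition}

\begin{proof}
Choose disjoint $2$-colored sets $A_1,\dots,A_k$ with maximal union, and let $U$ be the set of the other vertices. A vertex of $U$ sends at most one color to each $A_i$, and hence at least two colors to $A_k\cup U$. Replace $A_k$ by $A_k\cup U$.
\end{proof}

We now fix the parameters. By Theorem~\ref{bww} there is a constant $c_0$ with $f(t)\le\frac{25}{12}t+c_0$ for all $t\ge1$. For a large absolute constant $c$, put
\[
\lambda=\sqrt{\frac{\ln k}{k}}\le1,\qquad m=\bigl\lceil c\sqrt{k\ln k}\,\bigr\rceil,\qquad d=\bigl\lceil\tfrac52k\bigr\rceil+2m,\qquad N=13d^6 .
\]
We have $\lambda m\ge c\ln k$, $d\le(2c+4)k$ and $\ln N=O(\ln c\cdot\ln k)$. So we can choose $c$ such that, for all $k\ge2$,
\begin{equation}\label{param}
m\ge10,\qquad (N+1)e^{-\lambda m}\le e^{-80\lambda^2k},\qquad \tfrac56(m-2)\ge c_0+5\sqrt{d\ln N}.
\end{equation}

A \emph{state} is a triple $\Sigma=(H,t,\mathcal S)$. Here $H$ is an edge-colored graph with $|H|\le N$, $t$ is an integer with $0\le t\le k$, and $\mathcal S=(S_1,\dots,S_p)$ is a possibly empty list of subsets of $V(H)$ that has a \emph{transversal}, that is, a system of distinct representatives. The state is \emph{solvable} if $H$ has $t$ disjoint $2$-colored sets which all avoid some one transversal of $\mathcal S$. Each $S_i$ will record the vertices that can complete one postponed $2$-colored set. For $X\subseteq V(H)$, we write $\mathcal S-X$ for the list of the sets $S_i\setminus X$.

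Define the \emph{slack} of each vertex $v$, and of one additional symbol $*$, by
\[
s(v)=d^c_H(v)-\tfrac52t-p+\tfrac12\bigl|\{i:v\in S_i\}\bigr|-m,\qquad s(*)=\min\{m,\ |H|-3t-p\}.
\]
Put
\[
\tau(\Sigma)=2t+p,\qquad \Phi(\Sigma)=\sum_{x\in V(H)\cup\{*\}}e^{-\lambda s(x)},
\]
and call $\Sigma$ \emph{good} if $\Phi(\Sigma)\le e^{-40\lambda^2\tau(\Sigma)}$. In a good state $\Phi\le1$, so all slacks are non-negative.

\begin{proposition}\label{good}
Every good state is solvable.
\end{proposition}

This implies Theorem~\ref{main} with $C=2c+3$. Indeed, the hypotheses of the theorem then give $|G|\ge3k+m$ and $\delta^c(G)\ge d$. Suppose that $\nu(G)<k$, and take $G'$ from Theorem~\ref{order}, so that $3k+m\le|G'|\le N$. All slacks of $(G',k,\emptyset)$ are at least $m$, so this state is good by \eqref{param}. It is not solvable, a contradiction. Thus $\nu(G)\ge k$, and Proposition~\ref{extend} applies.

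\medskip
\noindent\textit{Proof of Proposition~\ref{good}.}
Let $\Sigma=(H,t,\mathcal S)$ be a good unsolvable state with $|H|$ minimum. Then $t\ge1$. By Lemma~\ref{normal} with $\rho=d^c_H$, we may assume that $H$ is star-colored.

The first claim allows a few vertices to lose slack when we pass to a smaller state.

\begin{claim}\label{repair}
There is no unsolvable state $\Sigma'=(H',t',\mathcal S')$, with $V(H')\subsetneq V(H)$ and slack function $s'$, for which some set $W\subseteq V(H')$ satisfies the following conditions:
\begin{itemize}
\item[(i)] $\mathcal S'$ has a transversal avoiding $W$;
\item[(ii)] $s'(x)\ge s(x)$ for all $x\in(V(H')\cup\{*\})\setminus W$;
\item[(iii)] $\sum_{x\in W}\max\{0,s(x)-s'(x)\}\le20\,(\tau(\Sigma)-\tau(\Sigma'))$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose there is. Put $\ell(x)=\max\{0,s(x)-s'(x)\}$, which vanishes outside $W$. Form $Y\subseteq W$ by including each $x$ independently with probability $1-e^{-\lambda\ell(x)}\le\lambda\ell(x)$. By (i), $\Sigma_Y=(H'-Y,t',\mathcal S'-Y)$ is a state, and it is unsolvable. Since $e^\lambda-1\le2\lambda$, condition (iii) gives
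\[
\mathbb E\,e^{\lambda|Y|}\le\prod_{x\in W}\bigl(1+2\lambda^2\ell(x)\bigr)\le e^{40\lambda^2(\tau(\Sigma)-\tau(\Sigma'))}.
\]
Deleting $Y$ lowers every slack by at most $|Y|$, and the term of $x$ is present in $\Phi(\Sigma_Y)$ only if $x\notin Y$. The expectation of this term is therefore at most
\[
e^{-\lambda\ell(x)}\,e^{-\lambda s'(x)}\,\mathbb E\,e^{\lambda|Y\setminus\{x\}|}\le e^{-\lambda s(x)}\,\mathbb E\,e^{\lambda|Y|}.
\]
Summing over $x$ gives $\mathbb E\,\Phi(\Sigma_Y)\le e^{-40\lambda^2\tau(\Sigma')}$. So some $\Sigma_Y$ is good, contrary to the choice of $\Sigma$.
\end{proof}

\begin{claim}\label{hall}
$\bigl|\bigcup_{i\in J}S_i\bigr|\ge|J|+3$ for every non-empty $J\subseteq\{1,\dots,p\}$.
\end{claim}

\begin{proof}
Take a maximal $J$ for which this fails. Let $U=\bigcup_{i\in J}S_i$, and let $Z\subseteq U$ be a transversal of $(S_i)_{i\in J}$. For every non-empty $J'$ disjoint from $J$, maximality gives
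\[
\Bigl|\bigcup_{i\in J'}S_i\setminus U\Bigr|\ge(|J|+|J'|+3)-(|J|+2)>|J'|.
\]
By Hall's theorem, $(S_i)_{i\notin J}$ has a transversal avoiding $U$. Hence $\Sigma'=(H-Z,t,(S_i\setminus Z)_{i\notin J})$ is a state. It is unsolvable, since adding $Z$ to the transversal in a solution would solve $\Sigma$.

Both $p$ and $\tau$ have dropped by $|J|$, and each color degree has dropped by at most $|J|$. So $s(*)$ is unchanged, and no vertex outside $U$ loses slack. The set $W=U\setminus Z$ has at most two vertices, each of which loses at most $|J|/2$. This contradicts Claim~\ref{repair}.
\end{proof}

We next describe how a choice is postponed. Let $X\subseteq V(H)$, and let $S\subseteq V(H)\setminus X$ be a non-empty set such that $X\cup\{z\}$ is $2$-colored for every $z\in S$. Put
\[
\Sigma[X,S]=\bigl(H-X,\ t-1,\ (S_1\setminus X,\dots,S_p\setminus X,S)\bigr).
\]
If its list has a transversal, this is an unsolvable state: in a solution, $X$ and the representative of $S$ would supply the missing $2$-colored set for $\Sigma$. In passing to $\Sigma[X,S]$, the number $\tau$ drops by $1$, and $|H|-3t-p$ drops by $|X|-2$. A vertex that loses $j$ colors has its slack changed by
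\begin{equation}\label{change}
2-j\quad\text{if it lies in }S,\qquad\qquad \tfrac32-j\quad\text{otherwise.}
\end{equation}

\begin{claim}\label{single}
No single edge lies in a rainbow triangle.
\end{claim}

\begin{proof}
Suppose that the single edge $xy$ does. Let $X=\{x,y\}$, and let $S$ be the set of all $z$ for which $xyz$ is a rainbow triangle. For any $z\in S$, Claim~\ref{hall} and Hall's theorem give a transversal of $\mathcal S$ avoiding $x,y,z$. So $\Sigma[X,S]$ is a state. Since $xy$ is single, every vertex that sends two colors to $X$ belongs to $S$. By \eqref{change} no slack decreases, which contradicts Claim~\ref{repair} with $W=\emptyset$.
\end{proof}

\begin{claim}\label{empty}
$p=0$.
\end{claim}

\begin{proof}
Suppose that $p\ge1$, and let $S=S_p$. Give each vertex the weight $\omega(v)=e^{-\lambda s(v)}$, and extend $\omega$ additively to sets. For $z\in S$, let $I(z)$ be the set of in-neighbors of $z$ in $S$. We show that some $z\in S$ has $\omega(I(z))\le\omega(S)/2$.

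If $S$ spans a single edge $xy$, then $I(x)\cap I(y)=\emptyset$ by Claim~\ref{single}, so $x$ or $y$ will do. Otherwise $S$ spans no $2$-cycle of $D(H)$. Then $\sum_{z\in S}\omega(z)\,\omega(I(z))\le\omega(S)^2/2$, and $z$ exists by averaging.

Let $\Sigma'=(H-z,t,(S_i\setminus\{z\})_{i<p})$. It is a state by Claim~\ref{hall}, and it is unsolvable because $z$ can represent $S_p$. No slack outside $S$ decreases. The slack drops by $1/2$ on $I(z)$, and rises by $1/2$ on the rest of $S\setminus\{z\}$. Therefore
\[
\Phi(\Sigma')\le\cosh(\lambda/2)\,\Phi(\Sigma)\le e^{\lambda^2/8}\,\Phi(\Sigma).
\]
As $\tau(\Sigma')=\tau(\Sigma)-1$, the state $\Sigma'$ is good, contrary to the choice of $\Sigma$.
\end{proof}

We now know that $\nu(H)<t$ and $\delta^c(H)\ge\delta$, where $\delta=\lceil\frac52t\rceil+m\le d$.

\begin{claim}\label{room}
$|H|\ge3t+m+2$, and $H$ is reduced.
\end{claim}

\begin{proof}
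Let $n=|H|$. Suppose that every out-degree exceeds $2n/3$, and let $R$ be the out-neighborhood of some vertex. By Claim~\ref{single}, $R$ spans no $2$-cycle. So some vertex of $R$ has at most $|R|/2$ out-neighbors in $R$, and its out-degree is at most $n-|R|/2<2n/3$, a contradiction.

Thus \eqref{outdeg} gives $2\delta-n\le2n/3$, and so $n\ge\frac65\delta\ge3t+\frac65m\ge3t+m+2$. If Lemma~\ref{contract} produced a graph $H'$, then $(H',t,\emptyset)$ would contradict Claim~\ref{repair} with $W=\emptyset$.
\end{proof}

The three configurations in the next proof also occur in \cite{FLW}.

\begin{claim}\label{stars}
No vertex is the center of two big stars that have at most four leaves each.
\end{claim}

\begin{proof}
Suppose that $v$ is, with leaf sets $T_1$ and $T_2$. Let $Q=T_1\cup T_2\cup\{v\}$. The colors of the two stars occur only inside $Q$.

\emph{Case 1: some vertex outside $Q$ is joined in different colors to $v$ and to some $u\in T_1\cup T_2$.}
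Let $X=\{u,v\}$, and let $S$ consist of all vertices outside $Q$ that send two colors to $X$. Each of them forms a rainbow triangle with $X$. Put $\Sigma'=\Sigma[X,S]$.

If Case 1 does not occur, then every neighbor of $v$ outside $Q$ sends just one color to $Q$. We assume this in the remaining cases.

\emph{Case 2: some vertex outside $Q$ is joined in different colors to some $u_1\in T_1$ and some $u_2\in T_2$.}
Let $X=\{u_1,v,u_2\}$, and let $S$ consist of all vertices outside $Q$ joined to $u_1$ and $u_2$ in different colors. Each of them forms a PC $4$-cycle with $X$ and sends exactly two colors to $X$. Every other vertex outside $Q$ sends at most one color to $X$. Put $\Sigma'=\Sigma[X,S]$.

\emph{Case 3: neither of the above occurs.}
For $i=1,2$ choose $u_i\in T_i$ and, by (R1), an in-neighbor $w_i$ of $u_i$ adjacent to $v$. As Case 1 does not occur, $w_i\in T_1\cup T_2$. If $w_i\in T_{3-i}$ for some $i$, let $X=\{v,u_i,w_i\}$. Otherwise let $X=\{v,u_1,w_1,u_2,w_2\}$. Either way $X$ is $2$-colored. A vertex outside $Q$ sends just one color to $Q$ if it is adjacent to $v$ or has neighbors in both $T_1$ and $T_2$. Any other vertex outside $Q$ has at most two neighbors in $X$. Put $\Sigma'=(H-X,t-1,\emptyset)$.

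In each case $\Sigma'$ is an unsolvable state, its list has a transversal avoiding $Q$, and $\tau(\Sigma')\le\tau(\Sigma)-1$. No vertex outside $Q$ loses slack. The number $|H|-3t-p$ drops by at most $2$, so $s(*)$ is unchanged by Claim~\ref{room}. Finally, $W=Q\setminus X$ has at most seven vertices, each losing at most $5/2$ of its slack. This contradicts Claim~\ref{repair}.
\end{proof}

By Claims~\ref{single} and~\ref{room} and (R2), every single edge joins twins, so the single edges form a matching. By Claim~\ref{stars} we can therefore fix, for each vertex $v$, exactly $\delta-2$ big stars such that in each of them $v$ is a leaf, or $v$ is the center and there are at least five leaves.

Discard the single edges. Independently for each big star, direct all its edges towards the center with probability $5/6$, and all away from the center otherwise. Two edges of one color never form a directed path. Hence every directed cycle of the resulting oriented graph is a PC cycle of $H$.

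For each star fixed for $v$, count the arcs leaving $v$ in that star, truncated at $5$. These $\delta-2$ variables are independent, lie in $[0,5]$, and have mean $5/6$. By Hoeffding's inequality, their sum is below $\frac56(\delta-2)-5\sqrt{d\ln N}$ with probability at most $N^{-2}$. As $|H|\le N$, some orientation has minimum out-degree at least
\[
\tfrac56(\delta-2)-5\sqrt{d\ln N}\ \ge\ \tfrac{25}{12}t+c_0\ \ge\ f(t),
\]
where we used \eqref{param}. It has $t$ disjoint directed cycles, so $\nu(H)\ge t$. This contradiction proves Proposition~\ref{good}, and with it Theorem~\ref{main}.\hfill$\Box$

\section{Proofs of Theorems~\ref{sharp} and~\ref{asym}}\label{s:cor}

In both theorems $|G|\ge3k$ and $k$ is large. By Theorem~\ref{main} we may assume that $|G|=3k+j$ with $0\le j<C\sqrt{k\ln k}$. Delete $j$ vertices to obtain a graph $H$ of order $n=3k$. By Proposition~\ref{extend}, it suffices to partition $V(H)$ into rainbow triangles.

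\begin{proof}[Proof of Theorem~\ref{sharp}]
Here $\delta^c(H)\ge n-1-j$. By \eqref{outdeg}, each vertex sends arcs to all but at most $2j$ of the others. Call a vertex \emph{bad} if more than $n/10$ other vertices send no arc to it. There are at most $20j=o(n)$ bad vertices.

Let $\Gamma$ be the graph on $V(H)$ whose edges are the $2$-cycles of $D(H)$. A vertex that is not bad has degree at least $0.9n-o(n)$ in $\Gamma$. If $xy\in E(\Gamma)$, $v\to x$ and $v\to y$, then $vxy$ is a rainbow triangle. So we can greedily cover the bad vertices by disjoint rainbow triangles, each containing one bad vertex. The number of remaining vertices is divisible by $3$, and they induce a subgraph of $\Gamma$ of minimum degree at least $0.9n-o(n)\ge2n/3$. The Corr\'adi--Hajnal theorem partitions it into triangles, all of which are rainbow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Lo and Williams \cite{LW} proved that, for every $\eta>0$ and every sufficiently large $n$ divisible by $3$, an edge-colored graph of order $n$ and minimum color degree at least $(5/6+\eta)n$ can be partitioned into rainbow triangles. This applies to $H$, since $\delta^c(H)\ge(5/2+\varepsilon)k-j\ge(5/6+\varepsilon/6)n$.
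\end{proof}

\section{From feasible partitions to digraphs}\label{s:di}

We use a construction from \cite{FLW}. Given an oriented graph $D$ with minimum out-degree $\delta^+(D)\ge1$, take a strong component that no arc leaves, color each of its arcs by its head, and forget the directions. Call the result $G_D$. The color degree of a vertex of $G_D$ is its out-degree plus one. A set that induces minimum color degree at least $a$ in $G_D$ induces minimum out-degree at least $a-1$ in $D$.

Theorem~\ref{lower} rests on the next proposition, which turns the additive gap in Steiner's examples into a constant factor. Acyclic gadgets were used to change degree thresholds in \cite{CPS,Split}. Ours follows the classical way of building monotone self-dual Boolean functions from majorities of three.

\begin{proposition}\label{digraph}
For every $s\ge2$ there is an oriented graph with all out-degrees equal to $3s-3$ in which no two disjoint non-empty sets both induce minimum out-degree at least $s$.
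\end{proposition}

\begin{proof}
Put $r=3s-3$. By Steiner's result \cite{Steiner} (see \cite[Section~1]{CPS} for this form), there are an integer $q\ge2$ and a digraph $D_0$ with $\delta^+(D_0)\ge2q+r$ that cannot be partitioned into two non-empty parts of minimum out-degree at least $q$. Deleting arcs, we make all its out-degrees equal to $2q+r$. For $v\in V(D_0)$, let $\mathcal F_v$ be the family of all $(q+r+1)$-subsets of the out-neighborhood of $v$. It has at least three members, and any two share at least $r$ vertices.

Put $B(v,\mathcal F_v)=\{v\}$. For each non-empty $\mathcal F\subsetneq\mathcal F_v$, let $B(v,\mathcal F)$ be a set of $s-1$ new vertices. We define a digraph $D$ on the union of all these sets, keeping no arc of $D_0$.
\begin{itemize}
\item If $|\mathcal F|\le2$, every vertex of $B(v,\mathcal F)$ sends arcs to $r$ vertices of $\bigcap\mathcal F$.
\item If $|\mathcal F|\ge3$, fix distinct $F_1,F_2,F_3\in\mathcal F$. Every vertex of $B(v,\mathcal F)$ sends arcs to all vertices of the three sets $B(v,\mathcal F\setminus\{F_j\})$.
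\end{itemize}
All out-degrees equal $r$. There is no $2$-cycle, because $v$ belongs to no member of $\mathcal F_v$.

Suppose that disjoint non-empty sets $A_1,A_2$ both induce minimum out-degree at least $s$. While some vertex outside $A_1\cup A_2$ has $s$ out-neighbors in $A_1$, add it to $A_1$. Then add all remaining vertices to $A_2$. As $r\ge2s-1$, both parts still induce minimum out-degree at least $s$.

We show by induction on $|\mathcal F|$ that if some $F\in\mathcal F$ lies in $A_i$, then $B(v,\mathcal F)\subseteq A_i$. This is clear for $|\mathcal F|\le2$. For $|\mathcal F|\ge3$, the set $F$ belongs to at least two of the families $\mathcal F\setminus\{F_j\}$. So each vertex of $B(v,\mathcal F)$ has at most $s-1$ out-neighbors outside $A_i$, and must lie in $A_i$.

If $V(D_0)\subseteq A_i$, it follows that $A_{3-i}$ is empty. So both parts meet $V(D_0)$. By the choice of $D_0$, for some $i$ there is a vertex $v\in V(D_0)\cap A_i$ such that at most $q-1$ of its out-neighbors in $D_0$ lie in $A_i$. Then a member of $\mathcal F_v$ lies in $A_{3-i}$, which forces $v\in A_{3-i}$, a contradiction.
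\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $D$ from Proposition~\ref{digraph} with $s=b-1$. Then $\delta^c(G_D)=3b-5$, and $G_D$ has no $(a,b)$-feasible partition for any $a\ge b$. This refutes Conjecture~\ref{conj} whenever $b\le a\le2b-6$, in particular for $a=b\ge6$.

By \cite[Theorem~7]{Split}, for each $s\ge4$ there is an oriented graph $D'$ with all out-degrees $2s-2$ in which every directed cycle meets every subdigraph of minimum out-degree at least $s$. For $s=a-1$, the graph $G_{D'}$ has minimum color degree $2a-3$ and no $(a,2)$-feasible partition. This refutes the conjecture whenever $a\ge b+4$. If $a\ge12$ and $a\le b+3$, then $2b-6\ge2a-12\ge a$, so the first construction applies.
\end{proof}

Finally, we identify what is missing from Theorem~\ref{sharp} for small $k$. The next proposition is implicit in \cite{FLW}.

\begin{proposition}\label{equiv}
The statement of Theorem~\ref{sharp} holds for every $k\ge1$ if and only if $f(k)\le3k-2$ for every $k\ge1$.
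\end{proposition}

\begin{proof}
If $f(k)\le3k-2$ for all $k$, then $g(k)=3k-1$ and Theorem~\ref{flw} applies. For the converse we use induction on $k$, starting from $f(1)=1$. Let $k\ge2$ and $\delta^+(D)\ge3k-2$. If $D$ has a $2$-cycle, delete its vertices and apply the induction hypothesis. Otherwise $D$ is oriented and $\delta^c(G_D)\ge3k-1$. Each part of a $2^k$-feasible partition of $G_D$ then contains a directed cycle of $D$.
\end{proof}

\begin{remark}
No assumption that the order is large can bring the coefficient in Theorem~\ref{main} below $2$. Indeed, color all edges of $K_{2k-1,n}$ differently, where $n\ge2k-1$. Every $2$-colored set uses two vertices from each side, so $\nu<k$. We do not know whether minimum color degree $(2+o(1))k$ suffices when $|G|/k\to\infty$.
\end{remark}

\end{document}
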